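\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\title{A simple spectral algorithm for matching Gaussian matrices with non-vanishing correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ding and Li proved that the latent matching between two correlated Gaussian Wigner matrices can be recovered exactly in polynomial time, for every fixed positive correlation. We give a short, self-contained proof of their theorem. A constant number of guessed seeds rules out most pairs of vertices. On the remaining pairs, the Kronecker product of the two matrices is close to a matrix of rank one, and its leading eigenvector reveals the matching. The algorithm is deterministic, and at correlation $\epsilon$ it runs in time $n^{O(\epsilon^{-2}\log(2/\epsilon))}$.
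\end{abstract}

\section{Introduction}

This paper concerns the recovery of a hidden relabeling between two correlated random matrices. Fix $\epsilon\in(0,1]$ and let $\pi$ be a uniform permutation of $[n]=\{1,\ldots,n\}$. We observe two symmetric $n\times n$ matrices $A$ and $B$ with zero diagonal. Given $\pi$, the pairs $(A_{i,k},B_{\pi(i),\pi(k)})$ for $i<k$ are independent, and each is bivariate normal with means $0$, variances $1$ and correlation $\epsilon$. We give a new proof of the main theorem of Ding and Li \cite[Theorem 1.1]{DL22}, in the following form.

\begin{Theorem}\label{thm-main}
For every $\epsilon\in(0,1]$ there are a constant $C=C(\epsilon)$ and a deterministic algorithm (Algorithm~\ref{algo}) which, on input $(A,B)$, runs in time $O(n^{C})$ and returns $\pi$ with probability tending to $1$ as $n\to\infty$. One may take $C=O(\epsilon^{-2}\log(2/\epsilon))$.
\end{Theorem}

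\subsection{Background and related works}

The model above is the Gaussian counterpart of matching two correlated Erd\H{o}s-R\'enyi graphs. Without computational constraints, exact recovery is possible once $\epsilon^2$ exceeds a constant multiple of $(\log n)/n$ \cite{Ganassali20,WXY21}. Known efficient algorithms need much more. Degree profiles \cite{DMWX21} and the spectral method of \cite{FMWX22} were shown to succeed when the correlation tends to $1$. Subgraph counts \cite{BCL19} handle any constant correlation, but in quasi-polynomial time. Polynomial time was achieved in \cite{MRT21} for constant correlation close to $1$, and in \cite{MWXY22} for correlation above the square root of Otter's constant.

Ding and Li \cite{DL22} were the first to reach every constant correlation in polynomial time. They guess a constant number of seeds and then run an iteration, for an unbounded number of rounds, which produces more and more features of weaker and weaker correlation. All rounds use the same two matrices, and most of their proof controls the resulting dependence by Gaussian conditioning. The iteration was extended to Erd\H{o}s-R\'enyi graphs in \cite{DL23}, and recast as a robust approximate message passing algorithm in \cite{Li24}. Recently, Huang, Jiao, Li and Li \cite{HJLL26} matched random geometric graphs by counting paths of length $\Theta(\log\log n)$ decorated with seeds, and they point out that this should also streamline \cite{DL22,DL23}. That route uses moment estimates for overlapping paths, a Hanson-Wright type bound for the scores, and color coding to approximate the counts.

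\subsection{Our contributions}

The proofs in \cite{DL22,DL23,Li24,HJLL26} amplify the information in the seeds by building vertex signatures of growing dimension. We obtain the amplification from one eigenvector.

\begin{itemize}
\item Suppose each vertex of $A$ has a fixed list of at most $m$ candidate partners in $B$, with $m$ proportional to $n$. We show that the restriction of $A\otimes B$ to the candidate pairs lies within $O(\sqrt{mn})$ of its mean in operator norm (Proposition~\ref{prop-norm}). If most lists contain the true partner, this mean is essentially of rank one, with eigenvalue about $\epsilon n$. So it suffices to make $m/n$ a small constant, which a constant number of seeds achieves.
\item The norm bound is proved in about a page. It needs no enumeration of paths or their overlaps, and the analysis has no rounds to decorrelate. The probabilistic tools that we quote are the bounded differences inequality and the standard net of the sphere. In particular, unlike \cite{DL22}, we do not use the analysis of the maximum likelihood estimator in \cite{WXY21}.
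\item As a by-product, the exponent is $O(\epsilon^{-2}\log(2/\epsilon))$. The choice made in \cite{DL22}, which was not optimized, is of order $\epsilon^{-28}$.
\end{itemize}

Several ingredients are borrowed. Trying all images of a constant number of seeds and keeping the result with the best overlap is the scheme of \cite{DL22}; seeds were enumerated earlier in \cite{MX20}. Matching by the leading eigenvector of a matrix indexed by candidate pairs was proposed by Leordeanu and Hebert \cite{LH05}; see also \cite{FQRM16}. In the norm bound, the decoupling step follows Pisier's proof \cite[Appendix]{Pisier14} of a version of Hastings' theorem on quantum expanders \cite{Hastings07}. The comparison of moments with those of a smaller Wigner matrix adapts an idea of Bandeira and van Handel \cite{BvH16}, and positivity of Gaussian moments was used for tensor products in \cite{HT99}. The final selection and refinement are of a standard kind (cf.\ \cite{DMWX21,DL23,HJLL26}). To our knowledge, what is new is the norm bound for arbitrary lists, together with the observation that it implies Theorem~\ref{thm-main}.

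\subsection{Discussion and perspectives}

We mention two directions that we do not pursue.

\underline{The exponent.} For correlated Erd\H{o}s-R\'enyi graphs, \cite{DDL23} gives low-degree evidence that the computational cost must grow as the correlation tends to $0$. We do not know the best possible growth of $C(\epsilon)$, and we have not tried to optimize our numerical constants.

\underline{Sparse graphs.} Our lists come directly from the entries between a vertex and the seeds. In a sparse graph most vertices are adjacent to no seed, so a proof of the main theorem of \cite{DL23} along these lines would need another way to form the lists, as well as a sparse version of Proposition~\ref{prop-norm}.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, $\|\cdot\|_{\HS}$ for the Hilbert-Schmidt norm, and $\top$ for the transpose. We set $\sgn(0)=0$. A \emph{Wigner matrix} is a symmetric matrix with zero diagonal and independent standard normal entries above the diagonal.

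For symmetric $n\times n$ matrices $X,Y$ and a set $W\subset[n]^2$, let $(X\otimes Y)_W$ be the symmetric matrix with rows and columns indexed by $W$ and entries
\[
(X\otimes Y)_W\big((i,j),(k,l)\big)=X_{i,k}Y_{j,l}\,.
\]
The \emph{lists} of $W$ are the sets $W_i=\{j:(i,j)\in W\}$ for $i\in[n]$. Vectors indexed by $W$ are extended by zero to $[n]^2$.

Throughout, $\epsilon$ is fixed and $n$ is sufficiently large depending on $\epsilon$. ``With high probability'' means with probability $1-o(1)$. As in \cite{DL22}, the algorithm may depend on $\epsilon$, and running time counts arithmetic operations and comparisons of real numbers.

\section{A spectral matching algorithm}\label{sec-algorithm}

We begin with the idea. Given $\pi$, the mean of $A\otimes B$ is essentially $\epsilon uu^{\top}$, where $u$ is the indicator vector of the $n$ true pairs $(i,\pi(i))$. This signal has norm $\epsilon n$, and it is hidden by fluctuations of order $n$. Now delete the rows and columns of all but a fraction $\delta$ of the pairs, while keeping most of the true ones. The signal is almost unchanged, whereas the fluctuations turn out to drop to $O(\sqrt{\delta}\,n)$. When $\delta$ is a small enough constant, the leading eigenvector is therefore nearly parallel to $u$. The seeds serve only to decide which pairs to delete.

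\subsection{Initialization}

Let $\theta=\E[\sgn(\xi\xi')]$, where $(\xi,\xi')$ is a standard bivariate normal pair with correlation $\epsilon$. By Sheppard's classical formula, $\theta=\arcsin(\epsilon)/\arcsin(1)$, so that $\epsilon/2\leq\theta\leq\epsilon$. Set
\begin{equation}\label{eq-parameters}
\delta=10^{-12}\theta^{4}\quad\mbox{and}\quad K=\big\lceil 8\theta^{-2}\log(1/\delta)\big\rceil\,.
\end{equation}
For a non-empty $U\subset[n]$ and an injection $\sigma:U\to[n]$, define the \emph{score} of a pair $(i,j)$ by
\[
s_\sigma(i,j)=\frac{1}{|U|}\sum_{k\in U}\sgn\big(A_{i,k}B_{j,\sigma(k)}\big)\,.
\]
The vertices $1,\ldots,K$ of $A$ are the seeds, and every injection $\tau:[K]\to[n]$ is tried as a guess for their partners. The candidate pairs for the guess $\tau$ are
\begin{equation}\label{eq-W}
W=\big\{(i,j)\in[n]^2:\ i\notin[K],\ j\notin\tau([K]),\ s_\tau(i,j)\geq\theta/2\big\}\,.
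\end{equation}

\subsection{Spectral step}

Let $T=(A\otimes B)_W$. If $W=\emptyset$ or $T=0$, let $\sigma_\tau$ be any permutation. Otherwise, take a unit vector $v$ such that
\begin{equation}\label{eq-v}
\|Tv\|\geq n^{-1/n}\|T\|\,.
\end{equation}
An eigenvector whose eigenvalue has the largest absolute value will do. We allow the factor $n^{-1/n}=1-o(1)$ only so that $v$ can be computed in finitely many operations. Then round $v$ by solving a linear assignment problem over permutations of $[n]$:
\begin{equation}\label{eq-round}
\sigma_\tau\in\arg\max_{\sigma}\sum_{i=1}^n|v(i,\sigma(i))|\,.
\end{equation}

\subsection{Finishing}

Among the permutations $\sigma_\tau$, let $\hat\sigma$ be one that maximizes the \emph{overlap}
\begin{equation}\label{eq-Q}
Q(\sigma)=\frac{2}{n^2}\sum_{i<k}\sgn\big(A_{i,k}B_{\sigma(i),\sigma(k)}\big)\,.
\end{equation}
Its remaining errors are corrected in a single pass, by choosing
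\begin{equation}\label{eq-output}
\hat\pi(i)\in\arg\max_{j\in[n]}s_{\hat\sigma}(i,j)\quad\mbox{for each }i\in[n]\,.
\end{equation}

\begin{Theorem}\label{thm-correct}
With high probability $\hat\pi=\pi$, however the choices above are made.
\end{Theorem}

\subsection{Formal description of the algorithm}

Algorithm~\ref{algo} collects these steps.

\begin{algorithm}[H]
\caption{Spectral Matching on Candidate Pairs}\label{algo}
\begin{algorithmic}[1]
\FOR{each injection $\tau:[K]\to[n]$}
\STATE Form the set $W$ in \eqref{eq-W} and the matrix $T=(A\otimes B)_W$.
\STATE Find $v$ satisfying \eqref{eq-v} and round it to $\sigma_\tau$ by \eqref{eq-round} (any $\sigma_\tau$ if $T$ is empty or zero).
\ENDFOR
\STATE Let $\hat\sigma$ be a permutation $\sigma_\tau$ with the largest overlap \eqref{eq-Q}.
\RETURN the map $\hat\pi$ in \eqref{eq-output}.
\end{algorithmic}
\end{algorithm}

\subsection{Running time analysis}

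\begin{Proposition}\label{prop-time}
Algorithm~\ref{algo} can be implemented in time $O(n^{K+7})$.
\end{Proposition}

\begin{proof}
We first explain how to find $v$. Let $T^ne$ be a longest column of $T^n$, where $e$ is a coordinate vector. As $T$ is symmetric and has at most $n^2$ columns,
\[
\|T^ne\|\geq\|T^n\|_{\HS}/n\geq\|T\|^n/n>0\,.
\]
The ratios $r_k=\|T^{k+1}e\|/\|T^ke\|$ are non-decreasing in $k$, by the Cauchy-Schwarz inequality applied to $\|T^ke\|^2=\langle T^{k-1}e,T^{k+1}e\rangle$. Hence $r_n^{\,n}\geq r_0\cdots r_{n-1}=\|T^ne\|$, which shows that $v=T^ne/\|T^ne\|$ satisfies \eqref{eq-v}. The normalization does not affect \eqref{eq-round} and may be skipped.

For each of the at most $n^K$ guesses, computing $T^n$ by naive multiplication takes $O(n^7)$ operations. Forming $W$ and $T$, solving \eqref{eq-round} by the Hungarian method \cite{Munkres57} and evaluating $Q$ take $O(n^4)$. The final pass \eqref{eq-output} takes $O(n^3)$.
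\end{proof}

Since $K=O(\epsilon^{-2}\log(2/\epsilon))$, Theorem~\ref{thm-correct} and Proposition~\ref{prop-time} together give Theorem~\ref{thm-main}.

\section{Analysis of the algorithm}

We now prove Theorem~\ref{thm-correct}. Relabeling the vertices of $B$ relabels the possible outputs of the algorithm in the same way. So we may condition on $\pi$ and assume that \emph{$\pi$ is the identity}. The pairs $(A_e,B_e)$, indexed by the edges $e=\{i,k\}$ of the complete graph on $[n]$, are then independent. Let $\tau_*$ be the correct guess, that is, $\tau_*(k)=k$ for $k\in[K]$. For a permutation $\sigma$, let $f(\sigma)$ be the fraction of points of $[n]$ that it fixes.

The main step is that the correct guess yields a mostly correct permutation.

\begin{Proposition}\label{prop-good}
With high probability, every possible choice of $\sigma_{\tau_*}$ satisfies $f(\sigma_{\tau_*})\geq1-\theta/25$.
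\end{Proposition}

The finishing step needs only the following uniform law of large numbers.

\begin{Lemma}\label{lem-uniform}
With high probability, for all permutations $\sigma$ and all $i,j\in[n]$,
\[
|Q(\sigma)-\theta f(\sigma)^2|\leq 2n^{-1/4}\quad\mbox{and}\quad |s_\pi(i,j)-\theta\mathbf 1_{i=j}|\leq 2n^{-1/4}\,.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm-correct}]
Assume the conclusions of Proposition~\ref{prop-good} and Lemma~\ref{lem-uniform}. From $Q(\hat\sigma)\geq Q(\sigma_{\tau_*})$ we get $f(\hat\sigma)^2\geq f(\sigma_{\tau_*})^2-o(1)$, and so $f(\hat\sigma)\geq1-\theta/10$. The sums defining $s_{\hat\sigma}(i,j)$ and $s_\pi(i,j)$ therefore differ in at most $\theta n/10$ terms, each by at most $2$. Hence, for all $i,j$,
\[
|s_{\hat\sigma}(i,j)-\theta\mathbf 1_{i=j}|\leq\theta/5+2n^{-1/4}<\theta/2\,.
\]
It follows that $j=i$ is the unique maximizer in \eqref{eq-output}, for every $i$.
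\end{proof}

\subsection{Outline of proof}

Section~\ref{sec-inequalities} records two standard inequalities. Section~\ref{sec-norm} bounds the fluctuations of $(A\otimes B)_W$ for a deterministic set $W$ with short lists. In Section~\ref{sec-good} we check that the correct guess gives short lists, which are independent of the entries away from the seeds and contain most true pairs, and we deduce Proposition~\ref{prop-good}. Section~\ref{sec-uniform} proves Lemma~\ref{lem-uniform} by a union bound.

\subsection{Two probability inequalities}\label{sec-inequalities}

\begin{Lemma}[Bounded differences inequality \cite{McDiarmid89}]\label{lem-McDiarmid}
Let $F$ be a function of at most $N$ independent random elements, which changes by at most $c$ when any one of them is changed. Then for $t>0$, each of $\PP[F-\E F\geq t]$ and $\PP[F-\E F\leq-t]$ is at most $\exp(-2t^2/(Nc^2))$.
\end{Lemma}

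\begin{Lemma}\label{lem-Wigner}
Let $X_N$ be an $N\times N$ Wigner matrix and let $m$ be an even integer with $2\leq m\leq N$. Then $\E\tr X_N^m\leq N(26\sqrt N)^m$.
\end{Lemma}

\begin{proof}
The unit sphere of $\mathbb R^N$ has a $\frac14$-net $\mathcal N$ of at most $9^N$ points, and $\|X_N\|\leq2\max_{x\in\mathcal N}|x^{\top}X_Nx|$ (see \cite[Lemmas 5.2 and 5.4]{Vershynin12}). Each $x^{\top}X_Nx$ is a centered normal variable with variance at most $2$, so its $N$-th absolute moment is at most $(2N)^{N/2}$. Summing over the net gives $\E\|X_N\|^N\leq(18\sqrt{2N})^N\leq(26\sqrt N)^N$. By Jensen's inequality, $\E\tr X_N^m\leq N\,\E\|X_N\|^m\leq N(26\sqrt N)^m$.
\end{proof}

\subsection{Restricted Kronecker products}\label{sec-norm}

In this subsection, $m$ is an even integer with $2\leq m\leq n$, and $W\subset[n]^2$ is a non-empty \emph{deterministic} set with $|W_i|\leq m$ for all $i$. We start with independent matrices.

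\begin{Lemma}\label{lem-independent}
If $X$ and $Y$ are independent $n\times n$ Wigner matrices, then
\[
\E\|(X\otimes Y)_W\|^m\leq2mn\,(960\sqrt{mn})^m\,.
\]
\end{Lemma}

\begin{proof}
For a sequence $\mathbf i=(i_1,\ldots,i_m)$, let $w(\mathbf i)=\E[X_{i_1,i_2}X_{i_2,i_3}\cdots X_{i_m,i_1}]$. This is either zero or a product of moments of a standard normal variable, so $w(\mathbf i)\geq0$. Define the \emph{pattern} of $\mathbf i$ to be the partition $P$ of $[m]$ in which $a$ and $b$ share a block if and only if $i_a=i_b$. Then $w(\mathbf i)$ is determined by $P$, whatever the size of the Wigner matrix, and we also write it as $w(P)$.

Since $m$ is even and $X,Y$ are independent with the same law,
\begin{equation}\label{eq-trace}
\E\|(X\otimes Y)_W\|^m\leq\E\tr\big((X\otimes Y)_W\big)^m
=\sum_{\mathbf i\in[n]^m}w(\mathbf i)\sum_{\mathbf j\in W_{i_1}\times\cdots\times W_{i_m}}w(\mathbf j)\,.
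\end{equation}
Fix $\mathbf i$ and a partition $P$ with $p\leq m$ blocks. A sequence with pattern $P$ is determined by its values at the first position of each block. So at most $m^p$ sequences in $W_{i_1}\times\cdots\times W_{i_m}$ have pattern $P$. On the other hand, exactly $2m(2m-1)\cdots(2m-p+1)\geq m^p$ sequences in $[2m]^m$ have pattern $P$. As $w(P)\geq0$, summing over $P$ gives
\[
\sum_{\mathbf j\in W_{i_1}\times\cdots\times W_{i_m}}w(\mathbf j)\leq\sum_{\mathbf j\in[2m]^m}w(\mathbf j)=\E\tr X_{2m}^m\,,
\]
where $X_{2m}$ is a Wigner matrix of size $2m$. Since also $w(\mathbf i)\geq0$, the right side of \eqref{eq-trace} is at most $\E\tr X^m\cdot\E\tr X_{2m}^m$. By Lemma~\ref{lem-Wigner} this is at most $2mn\,(26^2\sqrt{2mn})^m$, and $26^2\sqrt2<960$.
\end{proof}

The correlated case reduces to the independent one by a rotation.

\begin{Proposition}\label{prop-norm}
The matrix $T=(A\otimes B)_W$ satisfies
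\[
\PP\big[\|T-\E T\|>2000\sqrt{mn}\big]\leq2mn\,(0.96)^m\,.
\]
\end{Proposition}

\begin{proof}
Let $(A',B')$ be an independent copy of $(A,B)$ and let $T'=(A'\otimes B')_W$. Put $A^{\pm}=(A\pm A')/\sqrt2$ and $B^{\pm}=(B\pm B')/\sqrt2$. Expanding the products shows that
\[
T-T'=(A^{+}\otimes B^{-})_W+(A^{-}\otimes B^{+})_W\,.
\]
The four matrices $A^\pm,B^\pm$ are Wigner matrices, and they are jointly Gaussian. Their entries on different edges are independent, and on the same edge $\E[A^+_eB^-_e]=(\epsilon-\epsilon)/2=0$. Thus $A^+$ is independent of $B^-$, and likewise $A^-$ is independent of $B^+$. By Jensen's inequality (averaging over $T'$), Minkowski's inequality and Lemma~\ref{lem-independent},
\[
\E\|T-\E T\|^m\leq\E\|T-T'\|^m\leq2mn\,(1920\sqrt{mn})^m\,.
\]
Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-good}}\label{sec-good}

Let $W$, $T$ and $v$ be the objects that the algorithm computes for the guess $\tau_*$. Let $u\in\{0,1\}^W$ be the indicator vector of the pairs $(i,i)$ in $W$, and set $m=2\lceil\delta n\rceil$.

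\subsubsection{Step 1: the lists}

We claim that with high probability
\begin{equation}\label{eq-lists}
(1-2\delta)n\leq\|u\|^2\leq n\quad\mbox{and}\quad|W_i|\leq m\mbox{ for all }i\,.
\end{equation}
The scores $s_{\tau_*}(i,i)$ for $i>K$ are independent, and each is an average of $K$ independent signs with mean $\theta$. By Lemma~\ref{lem-McDiarmid} and \eqref{eq-parameters}, each is below $\theta/2$ with probability at most $e^{-K\theta^2/8}\leq\delta$. Next, fix $i>K$ and condition on $(A_{i,k})_{k\leq K}$. The scores $s_{\tau_*}(i,j)$ for $j>K$, $j\neq i$, are then independent, and each is an average of $K$ independent uniform signs. So each is at least $\theta/2$ with probability at most $\delta$.

In both cases we have at most $n$ independent events, each of probability at most $\delta$. By Lemma~\ref{lem-McDiarmid} again, more than $\frac32\delta n$ of them occur with probability at most $e^{-\delta^2n/2}$. By a union bound, with high probability $\|u\|^2\geq n-K-\frac32\delta n$ and $|W_i|\leq\frac32\delta n+1$ for all $i$. This gives \eqref{eq-lists}.

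\subsubsection{Step 2: the eigenvector}

Condition on the pairs $(A_e,B_e)$ for all edges $e$ that meet $[K]$. This fixes $W$, and we assume that \eqref{eq-lists} holds. The entries of $T$ involve only edges disjoint from $[K]$, whose law is unaffected. So we may treat $W$ as deterministic, and $\E$ below refers to the conditional law.

The expectation $\E[A_{i,k}B_{j,l}]$ equals $\epsilon$ if $i\neq k$ and $\{i,k\}=\{j,l\}$, and is zero otherwise. Thus $\E T=\epsilon uu^{\top}+\epsilon R$, where $R$ has entry $-1$ at the positions $((i,i),(i,i))$, entry $1$ at the positions $((i,j),(j,i))$ with $i\neq j$, and zeros elsewhere. Each row and each column of $R$ has at most one non-zero entry, so $\|R\|\leq1$. Write $Z=T-\epsilon uu^{\top}$. Since $2mn(0.96)^m\to0$, Proposition~\ref{prop-norm} shows that with high probability
\[
\|Z\|\leq2000\sqrt{mn}+1\leq3000\sqrt\delta\,n\leq0.003\,\theta\epsilon n\,,
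\]
where we used \eqref{eq-parameters} and $\theta\leq\epsilon$. On this event $\|T\|\geq\epsilon\|u\|^2-\|Z\|>0$, so $v$ is defined. By \eqref{eq-v} and \eqref{eq-lists},
\begin{align*}
\epsilon\sqrt n\,|\langle u,v\rangle|\geq\|\epsilon uu^{\top}v\|\geq\|Tv\|-\|Z\|
&\geq n^{-1/n}\epsilon\|u\|^2-2\|Z\|\\
&\geq\big(n^{-1/n}(1-2\delta)-0.006\,\theta\big)\,\epsilon n\,.
\end{align*}
As $n^{-1/n}\to1$ and $2\delta\leq0.001\,\theta$, we conclude that
\begin{equation}\label{eq-diagonal}
\sum_{i=1}^n|v(i,i)|\geq|\langle u,v\rangle|\geq(1-\theta/100)\sqrt n\,.
\end{equation}

\subsubsection{Step 3: rounding}

Let $M$ be the $n\times n$ matrix with entries $\sqrt n\,|v(i,j)|$, so that $\|M\|_{\HS}^2=n$. For a permutation $\sigma$, let $\Pi_\sigma$ be the matrix with ones at the positions $(i,\sigma(i))$ and zeros elsewhere. Then
\[
\|M-\Pi_\sigma\|_{\HS}^2=2n-2\sqrt n\sum_{i=1}^n|v(i,\sigma(i))|\,.
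\]
So \eqref{eq-diagonal} gives $\|M-\mathrm I\|_{\HS}^2\leq\theta n/50$, and \eqref{eq-round} says that $\Pi_{\sigma_{\tau_*}}$ is a permutation matrix nearest to $M$. By the triangle inequality,
\[
2n\big(1-f(\sigma_{\tau_*})\big)=\|\Pi_{\sigma_{\tau_*}}-\mathrm I\|_{\HS}^2\leq4\|M-\mathrm I\|_{\HS}^2\leq2\theta n/25\,.
\]
This proves Proposition~\ref{prop-good}. \qed

\subsection{Proof of Lemma~\ref{lem-uniform}}\label{sec-uniform}

Fix a permutation $\sigma$. The term $\sgn(A_eB_{\sigma(e)})$ of \eqref{eq-Q} has mean $\theta$ if $\sigma(e)=e$, and mean $0$ otherwise. The edges with $\sigma(e)=e$ are the $\binom{nf(\sigma)}{2}$ edges between fixed points, together with at most $n/2$ edges whose endpoints are swapped. Hence $|\E Q(\sigma)-\theta f(\sigma)^2|\leq1/n$. Each of the $\binom n2$ independent pairs $(A_e,B_e)$ enters at most two terms of \eqref{eq-Q}, so changing it changes $Q(\sigma)$ by at most $8/n^2$. By Lemma~\ref{lem-McDiarmid},
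\[
\PP\big[|Q(\sigma)-\E Q(\sigma)|\geq n^{-1/4}\big]\leq2e^{-n^{3/2}/16}\,.
\]
A union bound over the $n!\leq e^{n\log n}$ permutations gives the first estimate.

Now fix $i,j$. The terms $\sgn(A_{i,k}B_{j,k})$ with $k\in\{i,j\}$ vanish. The others are independent signs with mean $\theta\mathbf 1_{i=j}$, because different values of $k$ involve disjoint sets of edges. Hence $|\E s_\pi(i,j)-\theta\mathbf 1_{i=j}|\leq1/n$, and Lemma~\ref{lem-McDiarmid} gives
\[
\PP\big[|s_\pi(i,j)-\E s_\pi(i,j)|\geq n^{-1/4}\big]\leq2e^{-\sqrt n/2}\,.
\]
A union bound over the $n^2$ pairs gives the second estimate. \qed

\end{document}
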